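\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{\mathbf}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ro}{{}^{r}\Omega}
\newcommand{\rof}{{}^{\phantom{f}r}_{fg}\Omega}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\tc}[1]{\check{\rvert}_{#1}}
\DeclareMathOperator{\supp}{supp}

\title[Kuranishi categories: VFC in one step]{Kuranishi categories: the virtual fundamental class in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the virtual fundamental class of a Kuranishi category. We use it to reprove Parker's theorem that integration and pushforward of differential forms over this class are independent of choices, and compatible with cobordisms, pullbacks, weak products and tropical completion.

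The perturbation is written down in one step, as a linear combination of cut-off sections with independent, identically distributed coefficients. The construction needs no induction over charts, no branched covers and no genericity argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main results of \cite{vfc}. There, Parker associates a virtual fundamental class $[\K]$ to a Kuranishi category $\K$, and so defines Gromov--Witten invariants of exploded manifolds.\footnote{See \cite{iec} for exploded manifolds. A reader who only cares about ordinary manifolds can ignore every mention of tropical parts, and skip Lemma \ref{fg lemma} and section \ref{tropical section}.}

A Kuranishi category is covered by charts $F_i/G_i$ of various dimensions, each carrying an obstruction bundle $V_i$ and a section $s=\bar\partial$. Where two charts overlap, the smaller one, $F_i$, is the locus $\{s\in V_i\}$ in the larger. There are two well-known obstacles to making $s$ transverse to zero. A perturbation chosen on one chart must be extended to the larger charts, and transversality is incompatible with $G_i$--equivariance. The usual remedies are an induction over charts and a theory of multivalued sections.

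Our perturbation is
\begin{equation}\label{formula}
s+\sum_a t_av_a ,
\end{equation}
where the $v_a$ are cut-off sections and each $t_a$ ranges over the unit disc. Two observations make this formula meaningful on all charts at once.

First, shrink the charts to closed sets $C_i$. Near a point $x$, the \emph{largest} chart with $x\in C_i$ contains all the other $C_j$, and the \emph{smallest} such chart has its obstruction bundle contained in all the other $V_j$. So a section of the smallest bundle over the largest chart, supported near $x$, passes to every chart by restriction. Nothing needs to be extended.

Second, integrate all the $t_a$ against the same form of total mass one. The result is unchanged if we reorder the list $(v_a)$ or add zeros to it. Because order is irrelevant, the $G_i$--orbit of a section is as good as an invariant section. Because zeros are irrelevant, this orbit extends by zero to the rest of $\K$, where $G_i$ no longer acts.

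Let us state the results. Let $\pi\colon\K\to\ex A$ be a proper, relatively oriented map to an exploded manifold or orbifold (Definition \ref{proper def}). Write $\ro^*$ for refined differential forms, and $\rof^*$ for those generated by functions (section \ref{forms section}). We treat three settings together, writing $\A^*$ for the relevant complex of forms:
\begin{itemize}
\item[(a)] $\pi$ is complete and $\A^*=\ro^*$;
\item[(b)] $\pi$ is complete and $\A^*=\rof^*$;
\item[(c)] $\ex A$ is an ordinary manifold and $\A^*=\rof^*$.
\end{itemize}

\begin{thm}\label{thm0}
Integration over $[\K]$ defines a chain map $\pi_!\colon\A^*(\K)\to\A^*(\ex A)$, which lowers degree by the relative virtual dimension. On cohomology, $\pi_!$ is independent of all choices, and equals the map given by any construction of $[\K]$ in \cite{vfc}.

Write $\int_{[\K]}$ for pushforward to a point. If $\K$ and $\ex A$ are oriented and $\K$ is complete (or, in setting (c), compact), then for closed $\alpha\in\A^*(\ex A)$ and $\theta\in\A^*(\K)$,
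\begin{equation}\label{adjoint}
\int_{[\K]}\pi^*\alpha\wedge\theta=\int_{\ex A}\alpha\wedge\pi_!\theta .
\end{equation}
\end{thm}

Independence of choices is a case of cobordism invariance.

\begin{thm}\label{thm1}
Let $\pi\colon\K\to\ex A\times\R$ be as above, with $\K\to\R$ a submersion, and let $\pi_j\colon\K_j\to\ex A$ be its fiber over $j=0,1$. For closed $\theta\in\A^*(\K)$, the two forms $(\pi_j)_!(\theta|_{\K_j})$ are cohomologous, however the $[\K_j]$ are constructed. This remains true after multiplying by Chern--Weil forms of a complex vector bundle on $\K$, with connections chosen independently on $\K_0$ and $\K_1$.
\end{thm}

In particular, Kuranishi categories that are cobordant within a stack $\mathcal X\to\ex A$ induce the same map from the cohomology of $\mathcal X$ to that of $\ex A$. The next two theorems together give compatibility with fiber products.

\begin{thm}\label{thm2}
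Suppose that $\pi$ is complete, and that $\ex A\to\ex Z$ and the composite $\K\to\ex Z$ are submersions. Let $\pi'\colon\K'\to\ex A'$ be the base change of $\pi$ along any representable map $\ex Z'\to\ex Z$, with projections $g\colon\ex A'\to\ex A$ and $\tilde g\colon\K'\to\K$. Then $g^*\pi_!=\pi'_!\tilde g^*$ on cohomology.
\end{thm}

\begin{thm}\label{thm3}
Let $\K$ be a weak product of finitely many complete, oriented Kuranishi categories $\K_v$. Given maps $\pi_v\colon\K_v\to\ex A_v$ to oriented targets, let $\pi\colon\K\to\prod_v\ex A_v$ be their product. Then, on cohomology,\footnote{If some $\pi_v$ has odd relative dimension, insert the sign that occurs in the same formula for submersions of manifolds.}
\[\pi_!\Big(\prod_v\theta_v\Big)=\prod_v(\pi_v)_!\theta_v .\]
\end{thm}

Finally, pushforwards decompose into contributions from points of the tropical part $\totb\K$. Write $\tc p$ for tropical completion at $p$.

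\begin{thm}\label{thm4}
In settings (b) and (c), for closed $\theta$ and $q\in\totb{\ex A}$,
\[(\pi_!\theta)\tc q=\sum_{p\in\totb\pi^{-1}(q)}(\pi\tc p)_!(\theta\tc p)\]
in cohomology. In particular, $\int_{[\K]}\theta=\sum_{p\in\totb\K}\int_{[\K\tc p]}\theta\tc p$ for compact, oriented $\K$.
\end{thm}

These statements include Theorems 1.1--1.3 of \cite{vfc}, in their precise forms (Theorems 5.20, 5.22 and 6.2 there), together with Lemmas 5.19 and 7.10. For suitable choices, Theorems \ref{thm2}--\ref{thm4} hold for forms, and not just for cohomology classes.

From \cite{vfc} we take the definitions and conventions needed to state the theorems. The only substantial result we quote is integration along the fiber of a submersion of exploded manifolds \cite{dre}, which is also an input to \cite{vfc}. Lemma \ref{bump} and Proposition \ref{existence} below replace the inductive gluing theorem for sheaves, the verification of its three axioms, and the weighted branched covers of \cite[sections 2--4]{vfc}.

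\medskip

Many of the ingredients are known. Parker uses the largest chart in \cite[Proposition 2.3 and Lemma 4.5]{vfc} and the smallest bundle in \cite[Lemma 3.14]{vfc}. Our condition (P1), and the Thom forms we use when $\pi$ is not a submersion, are also taken from that paper. Multisections go back to Fukaya and Ono \cite{FO}. Integrating over a parameter space against a form of mass one is the method of CF--perturbations of Fukaya, Oh, Ohta and Ono \cite{FOOO}, and locally (\ref{formula}) is a CF--perturbation of a special kind. Their perturbations, like those of McDuff and Wehrheim \cite{MW}, are built by induction over charts.

When there is a single ambient space, adding up cut-off sections is standard; see Lu and Tian \cite{LT}, Cieliebak, Mundet i Riera and Salamon \cite{CMS}, and Hofer, Wysocki and Zehnder \cite{HWZ}. The view of an Euler class as the expected zero set of a random section appears in work of Nicolaescu and Savale \cite{NS}. What we add is that the two observations above allow this one-step construction directly on a Kuranishi category.

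There are also approaches that avoid perturbation, such as the virtual manifolds of Chen and Tian \cite{CT}, Pardon's sheaf-theoretic class \cite{pardon}, and global charts \cite{AMS,enough}. These use either additional global structure or a different cohomology theory, and we know of no version of them for refined forms on exploded manifolds.

\section{Constructing sections on Kuranishi categories}

All maps, sections and forms have the regularity $C^{\infty,\underline 1}$ of \cite{iec}. The topology of an exploded manifold is pulled back from its smooth part, which is locally compact, Hausdorff and second countable. The subsets we call compact are also understood to be pulled back from the smooth part. We use flows, transverse zero sets and fiber products as in \cite{iec}, and partitions of unity as in \cite[section 10]{dre}.

A Kuranishi category $\K$ \cite[Definitions 2.1 and 3.2]{vfc} has an underlying stack $\K^{st}$, covered by countably many substacks $F_i/G_i$. Each $F_i$ is an exploded manifold of constant dimension, each $G_i$ is a finite group, and each chart meets only finitely many others. We identify an invariant subset of $F_i$ with its image in $\K^{st}$. We need the following properties.
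\begin{itemize}
\item[(K1)] If $\dim F_i\le\dim F_j$, then $F_{ij}:=F_i\times_{\K^{st}}F_j$ is a $G_j$--fold cover of an open subset of $F_i$, and a $G_i$--fold cover of a submanifold of $F_j$. So near each point of $F_i\cap F_j$ there is a \emph{transition map} from $F_i$ to $F_j$, unique up to $G_j$.
\item[(K2)] Each $V_i$ is a complex vector bundle on an open substack $\mathcal U_i\supset F_i$. Wherever several of these bundles are defined, they are nested. There are compatible sections $s$ of $V_i$ over the $F_i$. Within $\mathcal U_i$, the chart $F_i$ is the locus $\{s\in V_i\}$, and on each larger chart $s$ is transverse to $V_i$.
\item[(K3)] A compact invariant subset of $F_i$ meets each $F_j$ in a closed subset of $F_j$.
\end{itemize}
Property (K3) follows from extendability. By definition, the closure $\bar F_i$ of $F_i$ in an extended chart meets $F_j$ in a closed set, and a compact subset of $F_i$ is closed in $\bar F_i$. The space $\K^{hol}$ is glued from its open subsets $\{s=0\}/G_i$.

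\begin{defn}\label{proper def}
A map $f$ of exploded manifolds is \emph{tropically complete} if, in coordinate charts, its tropical part $\totb f\colon P\to Q$ satisfies $\bar P\cap\totb f^{-1}(Q)=P$.

A map $\pi\colon\K\to\ex A$ is \emph{proper} if its restriction to $\K^{hol}$ is proper. It is \emph{complete} if it is also tropically complete on each $F_i$. We call $\K$ compact or complete if its map to a point is proper or complete. A \emph{relative orientation} of $\pi$ is an orientation of each $F_i$ relative to $\ex A$ such that the exact sequences
\begin{equation}\label{normal}
0\longrightarrow TF_i\longrightarrow TF_j\xrightarrow{\ Ds\ }V_j/V_i\longrightarrow0
\end{equation}
are oriented.
\end{defn}

In \cite{vfc}, $\K$ is assumed to be proper or complete, and oriented, over a base $\ex Z$, with $\ex A\to\ex Z$ a relatively oriented family. These assumptions imply the corresponding properties of $\pi$.

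Fix a proper map $\pi\colon\K\to\ex A$. Call a family of sets over $\ex A$ \emph{locally finite} if only finitely many of them meet the preimage of each compact set. If $Y\to\ex A$ is proper, any choice of sufficiently small neighborhoods of the points of $Y$ contains a locally finite cover of $Y$. Indeed, take a proper function $h\geq 0$ on $\ex A$, require $h$ to vary by less than $1$ on each neighborhood, and cover each $Y\cap h^{-1}[n,n+1]$ by finitely many of them.

\begin{defn}
A \emph{core} is a collection of closed invariant sets $C_i\subset F_i$ such that $\coprod_iC_i\to\ex A$ is proper and the interiors $C_i^\circ\subset F_i$ cover $\K^{hol}$. Put $C=\bigcup_iC_i$ and $C^\circ=\bigcup_iC_i^\circ$. A subset of $C$ is closed if it meets each $C_i$ in a closed set.

A function, form or connection \emph{on $C$} is a germ of one along each $C_i\subset F_i$, such that these germs agree near each point of $F_{ij}$ lying over $C_i\cap C_j$. The case $i=j$ requires $G_i$--invariance.
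\end{defn}

Cores exist: take a locally finite cover of $\K^{hol}$ by the interiors of compact invariant subsets of charts. The map $C\to\ex A$ is proper. By (K3) and properness, a closed subset of $C_i$ meets each $F_j$ in a closed set. So each $C_i$ is a closed subspace of $C$, and a closed subset of $C$ meets each $F_j$ in a closed set. Note that $C^\circ$ need not be open in $C$.

\begin{lemma}\label{bump}
Let $O$ be an open neighborhood of $x$ in $C$, and let $F_k$ have the largest dimension among charts with $x\in C_k$. Every sufficiently small invariant open neighborhood $B$ of $x$ in $F_k$ satisfies $B\cap C\subset O$, and has the following properties for all $j$ and all $y\in C_j$.
\begin{enumerate}
\item If $y\in B$, a transition map sends a neighborhood of $y$ in $F_j$ into $B$.
\item If $y\notin B$, any given compact invariant subset of $B$ misses a neighborhood of $y$ in $F_j$.
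\end{enumerate}
In particular, an invariant function with compact support in $B$ extends by zero to a function on $C$.
\end{lemma}

\begin{proof}
Remove from $O$ the sets $C_j$ that do not contain $x$. The closed set $C\setminus O$ meets $F_k$ in a closed set, and we take $B$ disjoint from it. If $y\in B\cap C_j$, then $x\in C_j$, so $\dim F_j\le\dim F_k$, and (1) follows from (K1). Property (2) is (K3).
\end{proof}

\begin{cor}\label{partition}
Every open cover of $C$ has a subordinate, locally finite partition of unity by functions on $C$. Every vector bundle on $\K$ has a connection on $C$.
\end{cor}

\begin{proof}
Use Lemma \ref{bump} to choose a locally finite family of bump functions whose sum is positive on $C$, and divide by the sum. For a connection, trivialize the bundle over each $B$, average the trivial connection over $G_k$, and patch using these functions.
\end{proof}

\section{Construction of $[\K]$}

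Let $\D\subset\mathbb C$ be the open unit disc. Fix a compactly supported $2$--form $\tau_0$ on $\D$ with integral $1$. On $\D^n$, let $\tau$ be the product of $n$ copies of $\tau_0$.

\begin{defn}
A \emph{random section} of a complex vector bundle is an expression
\[\eta=w_b+\sum_{a=1}^nt_av_a ,\qquad t\in\D^n .\]
Here the $v_a$ and $w_b$ are sections, and $b$ runs over a finite set with positive weights $\mu_b$ of sum $1$. Two random sections are \emph{equivalent} if they are related by reindexing, by deleting or inserting sections $v_a=0$, and by merging or splitting equal branches $w_b$ while preserving their total weight. Call $\eta$ \emph{linear} if its only branch is $w=0$.
\end{defn}

Linear random sections suffice to construct $[\K]$. We allow the branches $w_b$ so that our proofs also cover the perturbations of \cite{vfc}. If $\xi$ is linear, $\eta+\xi$ denotes the random section obtained by concatenating the two lists $(v_a)$.

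\begin{defn}\label{perturbation}
A \emph{random section $\eta$ on $C$} consists of random sections of $V_i$ on open subsets of $F_i$ covering $C_i$, for each $i$. Any two of these must be equivalent near each point of $F_{ij}$ over $C_i\cap C_j$ at which both are defined. Let
\[N(\eta)=\Big\{y\in C:\ s(y)+\lambda w_b(y)+\sum_at_av_a(y)=0\text{ for some }b,\ \lambda\in[0,1],\ t\in\bar\D^n\Big\}.\]
Call $\eta$ a \emph{perturbation} if the following conditions hold.
\begin{itemize}
\item[(P1)] If $y\in C_i\cap C_j$ and $V_i\subset V_j$, then all $w_b$ and $v_a$ take values in $V_i$ on a neighborhood of $y$ in $F_j$.
\item[(P2)] $N(\eta)\subset C^\circ$.
\end{itemize}
Say that $\eta$ is \emph{transverse} at $y\in C_j$ if, for each $b$, the section $s+\eta$ over $F_j\times\D^n$ has surjective derivative at all its zeros $(y,t)$. Given a submersion $\K\to\ex Z$, say that $\eta$ is \emph{transverse over $\ex Z$} if this derivative is surjective on vectors tangent to the fibers over $\ex Z$.
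\end{defn}

The set $N(\eta)$ is closed in $C$, so it is proper over $\ex A$. It can only shrink when $\eta$ is multiplied by a function with values in $[0,1]$. Note that $\eta=0$ is a perturbation, with $N(0)=\K^{hol}$.

\begin{lemma}\label{open}
If $\eta$ satisfies (P1) and $U\subset C_i^\circ$ is open and invariant, then $U\cap N(\eta)$ is open in $N(\eta)$.
\end{lemma}

\begin{proof}
Let $y\in U\cap C_j$. We must show that points of $N(\eta)\cap C_j$ near $y$ lie in $U$. If $\dim F_j\le\dim F_i$, this follows from (K1). Otherwise, (P1) shows that $s\in V_i$ at these points. So they lie in $F_i$ by (K2), and hence in $U$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{existence}
For every perturbation $\eta$ on $C$, there is a linear random section $\xi$ on $C$ with the following property. For every function $\epsilon\colon\ex A\to[0,1]$, the sum $\eta+\epsilon\xi$ is a perturbation, and wherever $\epsilon>0$ it is transverse over $\ex Z$ for every submersion $\K\to\ex Z$.
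\end{prop}

\begin{proof}
For $x\in N(\eta)$, consider the charts with $x\in C_i$. Let $F_k$ be the largest of them, and let $V_x$ be the obstruction bundle of the smallest. By (P1), $x$ has a neighborhood $O$ in $C$ such that, for all $y\in O\cap C_j$, the perturbation $\eta$ takes values in $V_x$ near $y$ in $F_j$. Choose $B_x\subset F_k$ as in Lemma \ref{bump}, so small that $V_x$ is defined on $B_x$ and has a frame $e_1,\dots,e_r$ there. Choose an invariant function $\beta_x\ge0$ with compact support in $B_x$ and $\beta_x(x)>0$. Form the list of sections
\[L_x=(\beta_x\,g_*e_l)_{g\in G_k,\ 1\le l\le r}.\]
Near a point of $B_x\cap C_j$, pull $L_x$ back by a transition map. The result is a list of sections of $V_x\subset V_j$. It is well defined up to order, because $G_k$ permutes $L_x$. Near any other point of $C_j$, use a list of zeros. By Lemma \ref{bump}, this defines a linear random section on $C$. It satisfies (P1), because $V_x\subset V_i$ whenever $B_x$ meets $C_i$.

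Select a locally finite family of the $B_x$ such that the sets $\{\beta_x>0\}$ cover $N(\eta)$. Let $\xi$ be the concatenation of the corresponding lists.

\smallskip
\emph{Rescaling.} For $\delta\in[0,1]$, put $N_\delta=N(\eta+\delta\xi)$. These sets are proper over $\ex A$, and decrease to $N_0=N(\eta)$ as $\delta\to0$. By Lemma \ref{open},
\[S=N_1\cap C^\circ\cap\Big\{\sum_x\beta_x>0\Big\}\]
is open in $N_1$, and it contains $N_0$. So over each compact subset of $\ex A$ we have $N_\delta\subset S$ for small $\delta$. Patch these constants with a partition of unity on $\ex A$, and multiply $\xi$ by the resulting positive function. We now have $N(\eta+\epsilon\xi)\subset S$ for every $\epsilon\colon\ex A\to[0,1]$. In particular, (P2) holds.

\smallskip
\emph{Transversality.} Consider a zero of $\Phi=s+\eta+\epsilon\xi$ over a point $y\in C_j$ where $\epsilon>0$. As $y\in S$, some $\beta_x(y)$ is positive. Among such $x$, choose one with $V_x$ of largest rank. The derivatives of $\Phi$ in the parameters belonging to $L_x$ span $V_x$. It therefore suffices to prove surjectivity modulo $V_x$.

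Near $y$, both $\eta$ and all lists $L_{x'}$ with $\beta_{x'}(y)>0$ take values in $V_x$. The remaining lists vanish at $y$ together with their first derivatives, because $\beta_{x'}\ge0$. So, modulo $V_x$, the sections $\Phi$ and $s$ have the same value and derivative at our zero. Writing $V_x=V_m$, we conclude from (K2) that $y\in F_m$, and that $Ds\colon T_yF_j\to V_j/V_m$ is surjective with kernel $T_yF_m$. This kernel surjects onto $T\ex Z$, so $Ds$ is still surjective on vectors tangent to the fiber over $\ex Z$.
\end{proof}

\begin{defn}\label{vfc def}
Suppose that $\pi$ is proper and relatively oriented. Choose a core and a transverse perturbation $\eta$; one exists by Proposition \ref{existence}, applied to the zero perturbation. Write $N=N(\eta)$. A \emph{patch} is an invariant open set $U\subset C_i^\circ$, together with a single expression representing $\eta$ on $U$. The \emph{virtual fundamental class} $[\K]$ is the collection of exploded manifolds
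\[M_{U,b}=\Big\{(y,t)\in U\times\D^n:\ s(y)+w_b(y)+\sum_at_av_a(y)=0\Big\},\]
each equipped with the weight $\mu_b/|G_i|$ and the closed form $\tau$.
\end{defn}

Each point of $C^\circ$ lies in a patch: take the disjoint translates of a small neighborhood, and carry one expression to each translate by an element of $G_i$. The complex orientations of $V_i$ and $\D^n$ orient $M_{U,b}$ relative to $\ex A$. Since $M_{U,b}$ is cut out transversely by real functions, it locally has the same polytopes as $F_i$. So $M_{U,b}\to\ex A$ is tropically complete when $\pi$ is complete.

\begin{remark}\label{parker}
Every perturbation used in \cite[Definition 4.7]{vfc} is a transverse perturbation in our sense, with $n=0$. Indeed, it is locally a weighted collection of transverse sections $\nu_b$, and these collections restrict by weight-preserving maps. It comes with functions $\rho_l$, each attached to a chart, and with metrics on the obstruction bundles \cite[Definitions 3.9 and 3.12]{vfc}. Put $w_b=\nu_b-s$, and let $C_i\subset F_i$ be the union of the sets $\{\rho_l\ge\frac12\}$ for the $\rho_l$ attached to $F_i$. The conditions imposed on the $\rho_l$ make this a core.

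For such a $\rho_l$, the $w_b$ are required to take values in $V_i$ near $\{\rho_l\ge0\}$, which gives (P1). It is also required that $|w_b|<1$, and that some $\rho_l>\frac12$ wherever $|s|\le1$. So at a point of $N$ some $\rho_l>\frac12$, and $s=-\lambda w_b$ lies in the corresponding $V_i$. By (K2) this point lies in $C_i^\circ$, which gives (P2).
\end{remark}

\begin{remark}
We can also recover a weighted branched submanifold with rational weights, although we shall not need one. Take $\xi$ from Proposition \ref{existence} with $\eta=0$, and choose a vector $t^x$ of parameter values for each list $L_x$. Substitute all permutations of each $t^x$ into $\xi$, and give the resulting branches equal weights. This is a perturbation with $n=0$. It is transverse for almost every choice of the $t^x$, by Sard's theorem for the projections $M_U\to\D^n$, applied to each stratum over countably many patches.
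\end{remark}

\section{Representing $[\K]$ using de Rham cohomology}

\subsection{Differential forms on exploded manifolds}\label{forms section}

Let $\Omega^*(\ex X)$ consist of the forms that vanish on integral vectors and on vectors tangent to maps $\ex T^1_{(0,\infty)}\to\ex X$. A \emph{refined form} $\theta\in\ro^*(\ex X)$ is a pointwise defined form that locally pulls back to some $\theta'\in\Omega^*(U')$ under a complete, surjective, equidimensional submersion $U'\to U$. It lies in $\rof^*(\ex X)$ if $\theta'$ can be taken to vanish on all \emph{nil} vectors, meaning those that annihilate every real function.\footnote{This is the description of forms generated by functions in \cite[Remark 5.5]{vfc}. It is the one used there to study pushforwards, and we take it as the definition.} We only use connections whose local connection matrices vanish on nil vectors. Those of Corollary \ref{partition} do, and their Chern--Weil forms lie in $\rof^*$.

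The points of $\ex X$ with a given tropical part form an ordinary manifold, and an integral over $\ex X$ is the sum of the integrals over these manifolds. We quote the following from \cite[section 9; see Theorem 9.2 and Lemma 9.3]{dre}.\footnote{In \cite{dre} supports are complete. As in \cite[section 5.3]{vfc}, we use the result with completeness taken relative to the target.}

\medskip
\noindent\textbf{Integration along the fiber.} \emph{Let $f\colon\ex X\to\ex Y$ be a relatively oriented, tropically complete submersion, and let $\theta\in\ro^*(\ex X)$ have support proper over $\ex Y$. Then the formula
\begin{equation}\label{fiber}
(f_!\theta)_y(v_1,\dots,v_k)=\int_{f^{-1}(y)}\theta(\tilde v_1,\dots,\tilde v_k,\,\cdot\,),
\end{equation}
in which $\tilde v_i$ is any lift of $v_i$, defines a refined form on $\ex Y$. The operation $f_!$ commutes with $d$ and with base change. If $\ex Y$ is oriented and $\theta$ has complete support, then $\int_{\ex X}f^*\alpha\wedge\theta=\int_{\ex Y}\alpha\wedge f_!\theta$ for all $\alpha\in\ro^*(\ex Y)$.}
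\medskip

Fubini's theorem applies to (\ref{fiber}) as usual. If $\ex Y$ is an orbifold, we define $f_!$ by base change to its \'etale charts.

To handle $\rof^*$, we describe it in coordinates. Write points of a chart $\R^k\times\ex T^m_P$ as $(y,c\,\mathfrak t^a)$, with $c\in(\mathbb C^*)^m$ and $a\in P$, and identify each tangent space with $\R^k\oplus\mathbb C^m$. For a relatively open polytope $\sigma\subset P$, let $\mathbb C\sigma\subset\mathbb C^m$ be its complexified tangent space. Over an open face $\sigma$ of $P$, functions do not depend on $a$, and the nil vectors are $\mathbb C\sigma$. A map of charts acts on nil vectors by the linear part of its tropical part.

We claim that a refined form $\theta$ lies in $\rof^*$ if and only if, locally, $P$ has a finite subdivision into relatively open polytopes, called \emph{cells}, such that
\begin{equation}\label{cells}
\text{over each cell $\sigma$, the form $\theta$ is independent of $a$ and vanishes on $\mathbb C\sigma$.}
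\end{equation}
For necessity, cover the preimage in $U'$ of a compact neighborhood by finitely many charts. Then subdivide $P$ so that the image of each open face of each of these charts is a union of cells. For sufficiency, let $\sigma'$ be an open face of a chart of $U'$. Some nonempty open subset of $\sigma'$ maps into a single cell, so $\theta'$ vanishes on $\mathbb C\sigma'$ over this subset. It then does so over all of $\sigma'$, because its coefficients are functions on $U'$.

The tropical completion of our chart at $p\in P$ replaces $P$ by the cone on $P$ with vertex $p$; see \cite[section 7]{vfc}. This cone is subdivided by the cones on those cells $\sigma$ with $p\in\bar\sigma$. Over the cone on $\sigma$, the completion of an open set, function, map or form is given by the same formula in $(y,c)$ as the original over $\sigma$. Completing $U'\to U$ shows that $\theta\tc p\in\rof^*$ when $\theta\in\rof^*$.

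\begin{lemma}\label{fg lemma}
Let $f\colon\ex X\to\ex Y$ be a relatively oriented submersion, and let $\theta\in\rof^*(\ex X)$ have support proper over $\ex Y$. Suppose that $f$ is tropically complete, or that $\ex Y$ is an ordinary manifold. Then (\ref{fiber}) defines a form in $\rof^*(\ex Y)$, we have $df_!\theta=f_!d\theta$, and for $q\in\totb{\ex Y}$,
\begin{equation}\label{local completion}
(f_!\theta)\tc q=\sum_{p\in\totb f^{-1}(q)}(f\tc p)_!(\theta\tc p),
\end{equation}
where the sum is locally finite.
\end{lemma}

\begin{proof}
Using a partition of unity, assume that $\theta$ is compactly supported in one chart, which maps into one chart, with tropical part $\totb f\colon P\to Q$. Subdivide $P$ and $Q$, refining their faces, so that (\ref{cells}) holds and $\totb f$ maps each cell onto a cell.

Evaluate (\ref{fiber}) at $(y,c\,\mathfrak t^a)$, with $a$ in a cell $\rho$. If $\sigma\to\rho$ is not injective, then $\theta$ vanishes on a nonzero vector tangent to the fiber, so $\sigma$ contributes nothing. Each cell $\sigma$ mapping bijectively to $\rho$ contributes an ordinary integral $I_\sigma(y,c)$, which is independent of $a$. Moreover $I_\sigma$ vanishes on $\mathbb C\rho$, because these vectors lift to $\mathbb C\sigma$. So the sum $f_!\theta=\sum_\sigma I_\sigma$ satisfies (\ref{cells}).

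Suppose that $q\in\bar\rho$. The closure of each contributing $\sigma$ contains exactly one point $p$ over $q$. This point lies in $P$, either by tropical completeness or because $Q$, and hence $\sigma$, is a point. So over the cone on $\rho$, the term $I_\sigma$ occurs exactly once on the right of (\ref{local completion}), and no other terms occur. This proves (\ref{local completion}).

If $f$ is tropically complete, we already know that $f_!\theta$ is refined and that $f_!$ commutes with $d$, and (\ref{cells}) gives $f_!\theta\in\rof^*$. If $\ex Y$ is an ordinary manifold, then (\ref{local completion}) expresses $f_!\theta$ as a finite sum of integrals along the tropically complete maps $f\tc p$. These converge, are smooth, and commute with $d$.
\end{proof}

Fix a smooth function $\kappa\colon\R\to[0,1]$ with $\kappa(u)=0$ for $u\le\frac13$ and $\kappa(u)=1$ for $u\ge\frac23$.

\begin{lemma}\label{homotopy}
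If $\omega\in\A^*(\ex Y\times\R)$ is closed, its restrictions $\omega_0$ and $\omega_1$ to $u=0$ and $u=1$ are cohomologous.
\end{lemma}

\begin{proof}
Replace $\omega$ by its pullback under $\kappa$. Let $\chi(u)$ be compactly supported and equal to $1$ on $[0,1]$, and let $f$ be the projection to $\ex Y$. Then $df_!(\chi\omega)=f_!(d\chi\wedge\omega)=\pm(\omega_0-\omega_1)$.
\end{proof}

\subsection{Integrating over $[\K]$ and pushing forward}

Since $M_{U,b}\to\ex A$ need not be a submersion, we integrate over auxiliary bundles. Let $E\to\ex A$ be an oriented vector bundle, or a tower of them, and put $E_{U,b}=M_{U,b}\times_{\ex A}E$. Let $\psi\colon E\to\ex A$ be homotopic to the projection, and suppose that it induces submersions $E_{U,b}\to\ex A$. These inherit relative orientations from $\pi$, and are tropically complete if $\pi$ is complete.

Consider forms $\omega\in\A^*(\pi^*E)$, defined over $C$, such that $\psi$ is proper on the part of $\supp\omega$ over $N$. Say that $\omega$ is \emph{carried by} a patch $U\subset C_i^\circ$ if this part of its support lies over $U$. In that case, put
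\[I_U(\omega)=\frac1{|G_i|}\sum_b\mu_b\,(\psi|_{E_{U,b}})_!(\omega\wedge\tau).\]
By Lemma \ref{open} and (P2), the sets $C\setminus(N\setminus U)$ form an open cover of $C$. Corollary \ref{partition} therefore gives a partition of unity $r_k$, and patches $U_k$ containing $N\cap\supp r_k$. Define
\[\psi_*\omega=\sum_kI_{U_k}(r_k\omega).\]
This sum is locally finite by properness.

\begin{lemma}\label{gluing}
The map $\psi_*$ is independent of the $r_k$ and $U_k$, agrees with $I_U$ on forms carried by $U$, and commutes with $d$.
\end{lemma}

\begin{proof}
We first show that $I_U(\omega)=I_{U'}(\omega)$ if $\omega$ is carried by both $U\subset F_i$ and $U'\subset F_j$. Suppose that $\dim F_i\le\dim F_j$, and let $U''\subset F_{ij}$ be the part over $U\cap U'$. The expressions on $U$ and $U'$ pull back to locally equivalent random sections of $V_i$ on $U''$.

By (K1), the zero manifolds of the first are $|G_j|$--fold covers of the open parts of the $M_{U,b}$ over $U\cap U'$. For the second, (P1) gives $s+\eta\equiv s$ modulo $V_i$ near $U\cap U'$ in $F_j$. So the nearby zeros of $s+\eta$ all lie over $F_i$, and its derivative normal to $F_i$ is the oriented isomorphism given by (\ref{normal}). The zero manifolds of the second random section are therefore oriented $|G_i|$--fold covers of the parts of the $M_{U',b'}$ over $U\cap U'$, and these parts are open.

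Thus $I_U(\omega)$ and $I_{U'}(\omega)$ are each $1/(|G_i||G_j|)$ times a weighted integral over zero manifolds above $U''$. Using a partition of unity on $U''$, it remains to compare equivalent random sections. Reordering the $v_a$ preserves $\tau$ and the orientations. Inserting $v_a=0$ multiplies each zero manifold by $\D$, and $\int_\D\tau_0=1$. Merging equal branches adds their weights. So $I_U(\omega)=I_{U'}(\omega)$.

It follows that $\psi_*\omega=\sum_kI_U(r_k\omega)=I_U(\omega)$ when $\omega$ is carried by $U$. This property determines $\psi_*$, since every $\omega$ is a locally finite sum of such forms. Finally, $d(r_k\omega)$ is carried by $U_k$ and $\tau$ is closed, so $d\psi_*\omega=\sum_kI_{U_k}(d(r_k\omega))=\psi_*d\omega$.
\end{proof}

\begin{defn}\label{pushforward}
A \emph{thickening} $(W,\phi,e)$ consists of an oriented vector bundle $\varpi\colon W\to\ex A$, a map $\phi\colon W\to\ex A$ equal to the identity on the zero section, and a closed Thom form $e\in\A^*(W)$ supported in a closed disc bundle $D$. It is \emph{admissible} if each $\phi\colon W_{U,b}\to\ex A$ is a submersion and $\phi$ is proper on $\pi^*D|_N$. Given an admissible thickening, define
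\[\pi_!\theta=\phi_*(\theta\wedge e).\]
When $\ex A$ is a point, take $W=0$ and write $\int_{[\K]}\theta$ for $\pi_!\theta$.
\end{defn}

By Lemma \ref{gluing}, $\pi_!$ is a chain map. It only requires $\theta$ to be defined on $C$.

Given a submersion $\ex A\to\ex Z$, call a thickening \emph{standard over $\ex Z$} if $W$ has even rank, $\phi$ is proper on $D$, and $\phi$ is a map over $\ex Z$ sending each fiber of $W$ submersively to a fiber of $\ex A\to\ex Z$. Such a thickening is admissible for every perturbation transverse over $\ex Z$, because then $M_{U,b}\to\ex Z$ is a submersion.

Standard thickenings exist. Choose a metric on the vertical tangent bundle $T$ of $\ex A\to\ex Z$, and put
\[W=T\oplus T,\qquad\phi(v,v')=\exp\Big(\frac{\delta v}{\sqrt{1+|v|^2}}\Big),\]
using the fiberwise exponential map. Here $\delta$ is a positive function on $\ex A$, so small that $\phi$ is defined and a submersion on fibers, and that $|h\circ\phi-h\circ\varpi|\le1$ for a proper function $h$. For $e$, take the compactly supported Thom form associated to a metric connection \cite{MQ}. It lies in $\rof^*$.

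The next lemma adapts the direct sum argument of \cite[Lemma 5.18]{vfc}.

\begin{lemma}\label{thickening}
For a fixed perturbation, the map induced by $\pi_!$ on cohomology is independent of the admissible thickening.
\end{lemma}

\begin{proof}
We compare $(W,\phi,e)$ with a thickening $(W',\phi',e')$ that is standard over a point. Consider the following tower of bundles over $\ex A\times\R$, with its map to $\ex A\times\R$:
\begin{gather*}
E=\{(w,w',u)\in W\times W'\times\R:\ \varpi'(w')=\phi((1-\kappa(u))w)\},\\
\psi(w,w',u)=(\phi'(\kappa(u)w'),u).
\end{gather*}
Apply Lemma \ref{gluing} to $\K\times\R$. The submersion condition holds where $\kappa>0$ because $\phi'$ is a submersion on fibers, and where $\kappa=0$ because $\phi$ is admissible. Properness follows from that of $\phi'$ on $D'$ and of $\phi$ on $\pi^*D|_N$. So for closed $\theta$, the form $\psi_*(\theta\wedge e\wedge e')$ is closed. At $u=0$, integrating out $w'$ identifies it with $\phi_*(\theta\wedge e)$. At $u=1$, integrating out $w$ identifies it with $\phi'_*(\theta\wedge e')$. Now use Lemma \ref{homotopy}.
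\end{proof}

\subsection{Pullbacks and cobordisms}

\begin{prop}\label{base change}
Let $\ex A\to\ex Z$ and $\K\to\ex Z$ be submersions. Define $\pi_!$ using a perturbation transverse over $\ex Z$ and a thickening standard over $\ex Z$. Let $\ex Z'\to\ex Z$ be representable, with $\ex A'$ an ordinary manifold in setting (c). Then these choices pull back to choices for $\pi'\colon\K'\to\ex A'$, and $g^*\pi_!\theta=\pi'_!\tilde g^*\theta$ for every form $\theta$.
\end{prop}

\begin{proof}
The charts of $\K'$ are $(F_i\times_{\ex Z}\ex Z')/G_i$. The preimage of the core is a core, and the preimage of a patch $U$ is a patch $U'$. Conditions (P1) and (P2) pull back. So do transversality over $\ex Z$ and standardness over $\ex Z$, since they only involve properness and conditions on fibers. We may assume that $\theta$ is carried by a patch $U$. Then the submersion $W'_{U',b}\to\ex A'$ is the base change of $W_{U,b}\to\ex A$, and integration along the fiber commutes with base change.
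\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $C^j$ and $\eta_j$ be the given cores and transverse perturbations on $\K_j$. After pulling back by $\kappa$, we may assume that $\K$ is a product over $u\le\frac13$ and over $u\ge\frac23$. Take any core $C'$ of $\K$, and define a new core by
\[C_i=\big(C_i^0\times(-\infty,\tfrac13]\big)\ \cup\ \big(C_i'\cap\{\tfrac14\le u\le\tfrac34\}\big)\ \cup\ \big(C_i^1\times[\tfrac23,\infty)\big).\]
Choose $\chi_j\colon\R\to[0,1]$ supported in $|u-j|<\frac14$, with $\chi_j(j)=1$. Let $\eta$ be $\chi_j\eta_j$ where $|u-j|<\frac14$, and zero elsewhere. This is a perturbation on $C$.

Apply Proposition \ref{existence}, with a function $\epsilon(u)$ that vanishes exactly at $0$ and $1$. The perturbation $\eta+\epsilon\xi$ restricts to $\eta_j$ over $u=j$, up to equivalence. It is therefore transverse over $\R$ there, and it is transverse over $\R$ elsewhere because $\epsilon>0$. Use it, with a thickening standard over $\R$, to obtain a closed form $\pi_!\theta$ on $\ex A\times\R$. By Proposition \ref{base change} and Lemma \ref{thickening}, the restriction of this form to $u=j$ is cohomologous to $(\pi_j)_!(\theta|_{\K_j})$. Lemma \ref{homotopy} now proves the first assertion.

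Given connections $\nabla_j$ on $C^j$, choose a connection $\nabla$ on $C$ by Corollary \ref{partition}. For the second assertion, apply the same argument to the product of $\theta$ with the Chern--Weil form of $\chi_0\nabla_0+\chi_1\nabla_1+(1-\chi_0-\chi_1)\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Independence of the core, perturbation and thickening is Theorem \ref{thm1} for $\K\times\R$. Changing $\tau_0$ by $d\gamma$, with $\gamma$ compactly supported, does not matter either: use the closed form $\tau_0+d(\kappa(u)\gamma)$ in place of $\tau_0$ on $\K\times\R$. The proof of Lemma \ref{gluing} is unchanged, and Lemma \ref{homotopy} applies.

By Remark \ref{parker}, the perturbations of \cite{vfc} are among our choices. For these, \cite[Definitions 5.8 and 5.15]{vfc} define the pushforward as in Definition \ref{pushforward}, leaving implicit the properness of the thickening, which is automatic for compact $\K$. The only other difference is that a partition of unity there is a function $r$ on a disjoint union $O$ of small charts, whose values sum to $1$ over each point of the perturbed zero set. Let $\theta$ be carried by a patch $U\subset F_i$. The overlap comparison in Lemma \ref{gluing} identifies the integral of $r\theta\wedge e$ above $O$ with $1/|G_i|$ times its integral above $O\times_{\K^{st}}U$. Summing $r$ over the fibers of the projection to $U$ gives $I_U(\theta\wedge e)$. So the two definitions agree.

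To prove (\ref{adjoint}), let $\psi$ be the map from $W$ to a point. Under the stated hypotheses we can integrate along it, and Lemma \ref{gluing} holds for $\psi$ with the same proof. The left side of (\ref{adjoint}) is $\psi_*(\varpi^*\alpha\wedge\theta\wedge e)$, and the right side is $\psi_*(\phi^*\alpha\wedge\theta\wedge e)$. The maps $\varpi$ and $\phi$ are homotopic, so $\phi^*\alpha-\varpi^*\alpha$ is exact by Lemma \ref{homotopy}. As $\psi_*$ commutes with $d$, the two sides agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{existence} provides a perturbation transverse over $\ex Z$. Apply Proposition \ref{base change}, and then independence of choices.
\end{proof}

\section{Weak products of Kuranishi categories}

A weak product of the $\K_v$ \cite[Definition 6.1]{vfc} is a Kuranishi category $\K$ with $\K^{st}\subset\prod_v\K_v^{st}$ and $\K^{hol}=\prod_v\K_v^{hol}$. Each of its charts $F_i$ is an invariant open subset of a product of charts $\prod_vF_{i_v}$. The groups, the sections, and the obstruction bundles with their inclusions are the products of those of the factors.

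\begin{proof}[Proof of Theorem \ref{thm3}]
Choose a compact core $C$ of $\K$. Then choose compact cores $C^v$ of the $\K_v$, large enough that $C_i\subset\prod_vC^v_{i_v}$ for all $i$. Proposition \ref{existence} gives linear perturbations $\xi_v$ on $C^v$ such that $\delta\xi_v$ is transverse for every constant $\delta\in(0,1]$.

Each $C_i^\circ$ is a union of products $\prod_vU_v$ of patches. By Lemma \ref{open}, these products meet the compact space $\prod_vN(\xi_v)$ in open sets, and they cover $\prod_v\K_v^{hol}$. The compact sets $\prod_vN(\delta\xi_v)$ decrease to $\prod_v\K_v^{hol}$ as $\delta\to0$. So, after scaling the $\xi_v$, we may assume that these products of patches cover all of $\prod_vN(\xi_v)$.

Pull back the lists defining the $\xi_v$ to $C$, and concatenate them to obtain a random section $\xi$. It satisfies (P1) and is transverse, because each $\xi_v$ has these properties. Also $N(\xi)=\prod_vN(\xi_v)\subset C^\circ$, so (P2) holds. For the thickening of $\prod_v\ex A_v$, use a product of thickenings standard over a point.

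Every open cover of a finite product of compact spaces is refined by a product of open covers. So, after using partitions of unity on the $C^v$, we may assume that each $\theta_v$ is carried by a patch $U_v$, where $U=\prod_vU_v\subset C_i^\circ$. Then $\prod_v\theta_v$ is carried by $U$, and $M_U=\prod_vM_{U_v}$. The group $G_i$, the form $\tau$ and the thickening are also products. Fubini's theorem now gives the required identity of forms, and Theorem \ref{thm0} gives it on cohomology for all other choices.
\end{proof}

\section{Tropical completion}\label{tropical section}

The tropical part $\totb\K$ is the set of path components of $\K^{st}$. For $p\in\totb\K$, the Kuranishi category $\K\tc p$ is obtained by completing the charts, transition maps, bundles and sections of $\K$ at all tropical points over $p$. Orbifolds are likewise completed chart by chart.\footnote{As in \cite[section 7]{vfc}, it is understood that completion takes proper maps to complete maps; otherwise the right side of Theorem \ref{thm4} is not defined. This holds whenever each tropical point has finitely many preimages in the polytope of each coordinate chart.}

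\begin{proof}[Proof of Theorem \ref{thm4}]
Choose a core, a transverse perturbation, and a thickening standard over a point, and complete them all. By the coordinate description in section \ref{forms section}, each point of $F_i\tc p$ corresponds to a point of $F_i$ at which all our functions and sections have the same values and derivatives. This correspondence is continuous on smooth parts. So the completed data are again a core, a transverse perturbation and a standard thickening. A patch $U$ completes to a patch $U\tc p$, whose zero manifolds are the completions of the $M_{U,b}$ at their tropical points over $p$.

We may assume that $\theta$ is carried by a patch $U$. Apply (\ref{local completion}) to each submersion $W_{U,b}\to\ex A$ and the form $\theta\wedge e\wedge\tau$. Group the tropical points of $W_{U,b}$ over $q$ according to their images $p\in\totb\K$. With the weights $\mu_b/|G_i|$, the terms belonging to $p$ sum to $(\pi\tc p)_!(\theta\tc p)$. This proves the identity for forms. By Theorem \ref{thm0}, the cohomology class of each term is independent of choices.
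\end{proof}

\section{Gromov--Witten invariants}

Let $\ex B$ be an exploded manifold satisfying the hypotheses of \cite[section 8]{vfc}, for example a compact symplectic manifold. Its holomorphic curves of genus $g$ with $n$ ends in a class $\beta$ are described by a complete, oriented Kuranishi category $\K_{g,n,\beta}$, unique up to cobordism within the moduli stack of curves. This geometric input comes from \cite{evc} and \cite[section 3.1]{vfc}, and we have not changed it.

Let $ev\colon\K_{g,n,\beta}\to\ex X$ be an evaluation map to an oriented exploded manifold or orbifold. Corollary \ref{partition} gives first Chern forms $\psi_i$ of the tautological line bundles, and Definition \ref{pushforward} gives closed forms
\[ev_!\Big(\prod_i\psi_i^{a_i}\Big)\in\rof^*(\ex X).\]
By Theorem \ref{thm1}, their cohomology classes do not depend on the Kuranishi category or on any later choice. By Theorem \ref{thm0}, they are Parker's descendant Gromov--Witten invariants.

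\end{document}
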